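\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{T:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\Concr}[1]{\operatorname{Con}_{\mathrm{c}}^{#1}}

\begin{document}

\title[Critical points]{A short proof of the $\aleph_2$ dichotomy for critical points between varieties of algebras}
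\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cV$ and $\cW$ be locally finite varieties. Suppose that the congruence lattice of each finite member of $\cV$ is realized in $\cW$ by only finitely many algebras up to isomorphism, all of them finite. Gillibert proved that the critical point between $\cV$ and $\cW$ is then at most $\aleph_2$ or equal to $\infty$.

We give a short, self-contained proof. It needs no condensates, lifters, or large free sets. A free set with three elements is enough, and it yields a functor, from the pointed members of $\cV$ to $\cW$, that preserves congruence lattices. The argument also covers quasivarieties of first-order structures.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

What is special about $\aleph_2$ when we compare the congruence lattices that occur in two varieties? The answer offered by this paper is that $\aleph_2$ generators leave room for three independent choices, and that three is the number of objects in a composition of morphisms.

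Write $\Conc A$ for the $(\vee,0)$-semilattice of finitely generated congruences of an algebra $A$. If $\cV$ is a variety, then $\Conc\cV$ consists of the semilattices isomorphic to $\Conc A$ with $A\in\cV$. The \emph{critical point} $\crit(\cV;\cW)$ is the least size of a semilattice that belongs to $\Conc\cV$ and not to $\Conc\cW$. It is $\infty$ when no such semilattice exists (cf. \cite{G1,TW}). Already between finitely generated varieties of lattices, the critical point can be $\aleph_1$ (cf. \cite{G1}) or $\aleph_2$ (cf. \cite{P,G2}).

For $\cV$ locally finite and $\cW$ finitely generated and congruence-distributive, Gillibert showed in \cite{G1} that a critical point other than $\infty$ lies below $\aleph_\omega$. Gillibert and Wehrung \cite{GW} obtained the same bound when $\cW$ is locally finite and \emph{strongly congruence-proper}. This means that, for each finite semilattice $S$, the algebras $B\in\cW$ with $\Conc B\cong S$ are finite and fall into finitely many isomorphism classes. The bound $\aleph_2$ was reached in \cite{G3} for a large class of varieties of lattices, and then in \cite[Theorem~5.1]{G4} in the following form. By the examples above it cannot be lowered.

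\begin{maintheorem}[Gillibert]
Let $\cV$ and $\cW$ be locally finite varieties that satisfy the following condition.
\begin{itemize}
\item[(F)] For every finite $A\in\cV$, the algebras $B\in\cW$ with $\Conc B\cong\Conc A$ are finite and fall into finitely many isomorphism classes.
\end{itemize}
If $\crit(\cV;\cW)>\aleph_2$, then $\Conc\cV\subseteq\Conc\cW$.
\end{maintheorem}

The only earlier proof that we know is the one in \cite{G4}. It reindexes a finite diagram by a truncated Boolean lattice, forms a condensate of the new diagram by means of poset-scaled Boolean algebras, and applies the Armature Lemma of \cite{GW}. The lifter needed for this comes from \cite[Lemma~4.11]{G2}. Each vertex of the original diagram uses up one element of a free set, so the proof depends on the theorem of Hajnal and M\'at\'e \cite{HM} on free sets of arbitrary finite size in $\aleph_2$.

Our proof uses none of these tools. The point is that \emph{three} blocks of free generators serve all the algebras of a finite diagram at once. Each pair $i,j$ of blocks attaches to a homomorphism $h$ in $\cV$ a homomorphism $h^{ij}$ in $\cW$ with the same action on congruences, and the independence of the blocks gives
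\[
(g\circ h)^{02}=g^{12}\circ h^{01}.
\]
Substituting identities for $g$ and $h$ shows that $h^{01}=h^{02}=h^{12}$, so we have a functor. The only infinite combinatorics is the three-element case of Kuratowski's free set theorem \cite{K}, which we prove in a few lines.

Several ingredients are borrowed. From \cite{G4} we keep the use of the free algebra on $\aleph_2$ generators, the minimization that begins the proof of Lemma~\ref{L:blocks} (cf. \cite[Lemmas~4.1 and~4.2]{G4}), the idea of comparing two quotients through a third of the same size as one of them (cf. \cite[Corollary~4.8]{G4}), and the final passage by compactness and colimits, which goes back to \cite{G1,GW}. The use of supports and Kuratowski's theorem in such problems originates in \cite{W,PTW}; for semilattice-valued distances see \cite{RTW}. Substituting identities is the classical way to solve Pexider's functional equation.

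The proof gives two additions that we have not found in the literature. The containment $\Conc\cV\subseteq\Conc\cW$ is witnessed by a functor on pointed algebras (Corollary~\ref{C:functor}), and $\cW$ need not be locally finite (Remark~\ref{R:lf}). Section~\ref{S:QVar} treats quasivarieties.

\section{Basic concepts}\label{S:Basic}

All algebras are nonempty. We write $\Con A$ for the congruence lattice of $A$, with least element $0$, and $\Theta(x,y)$ for the congruence generated by a pair $(x,y)$. As $\Con A$ is isomorphic to the ideal lattice of $\Conc A$, every isomorphism $\Conc A\to\Conc B$ extends to an isomorphism $\Con A\to\Con B$.

A homomorphism $f\colon A\to B$ induces a map $\Con f\colon\Con A\to\Con B$. It sends the congruence generated by a set of pairs to the congruence generated by the images of those pairs. In particular, $(\Con f)(\theta)=0$ if and only if $\theta\subseteq\ker f$. The restrictions $\Conc f$ make $\Conc$ a functor. We use two standard facts.
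\begin{itemize}
\item[(C1)] If $f$ is surjective, then $\Con f$ maps the interval above $\ker f$ isomorphically onto $\Con B$, and $(\Con f)(\theta)=(\Con f)(\theta\vee\ker f)$ for all $\theta\in\Con A$.
\item[(C2)] The functor $\Conc$ preserves directed (equivalently, filtered) colimits.
\end{itemize}

A \emph{pointed algebra} is an algebra with a chosen element, its \emph{base point}. The base point need not form a subalgebra. A class $\cK$ of pointed members of a variety is viewed as a category, whose morphisms are all the homomorphisms that preserve base points.

\begin{definition}
A \emph{lifting} of $\cK$ in a variety $\cW$ consists of a functor $\Phi\colon\cK\to\cW$ and isomorphisms $\varepsilon_A\colon\Conc\Phi(A)\to\Conc A$ that are natural in $A\in\cK$.
\end{definition}

Here is the case of Kuratowski's theorem that we need.

\begin{lemma}\label{L:free}
Let $\varphi(\alpha,\beta)=\varphi(\beta,\alpha)$ be a finite subset of $\omega_2$, for all $\alpha,\beta<\omega_2$. There are distinct $\alpha_0,\alpha_1,\alpha_2<\omega_2$ such that $\alpha_k\notin\varphi(\alpha_i,\alpha_j)$ whenever $\{i,j,k\}=\{0,1,2\}$.
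\end{lemma}

\begin{proof}
Pick $\alpha_2\in\omega_2-\omega_1$ outside $\bigcup_{\alpha,\beta<\omega_1}\varphi(\alpha,\beta)$, a set of size at most $\aleph_1$. Pick $\alpha_1\in\omega_1-\omega$ outside the countable set $\bigcup_{\alpha<\omega}\varphi(\alpha,\alpha_2)$. Pick $\alpha_0<\omega$ outside the finite set $\varphi(\alpha_1,\alpha_2)$.
\end{proof}

\section{Valuations and supports}\label{S:Val}

In this section and the next, $\cV$ and $\cW$ are varieties, $\Omega$ is a set of cardinality $\aleph_2$, and $F=\Fr_{\cV}(\Omega)$ is the free algebra on $\Omega$ in $\cV$. We suppose given an algebra $G\in\cW$ and an isomorphism $\xi\colon\Con G\to\Con F$.

A \emph{valuation} in an algebra $A\in\cV$ is a map $t\colon\Omega\to A$. It determines a homomorphism $\bar t\colon F\to A$, and thus a quotient
\[
G_t=G/\xi^{-1}(\ker\bar t)\in\cW.
\]
We write $x/t$ and $H/t$ for the images in $G_t$ of an element $x$ and a subset $H$ of $G$. For $x,y\in G$, put
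\[
\delta_t(x,y)=(\Con\bar t)\bigl(\xi\Theta(x,y)\bigr)\in\Conc A.
\]
Then $x/t=y/t$ if and only if $\delta_t(x,y)=0$.

Suppose that $t$ is surjective. The map $\xi$ takes the interval above $\xi^{-1}(\ker\bar t)$ onto the interval above $\ker\bar t$. By (C1), it induces an isomorphism $\varepsilon_t\colon\Conc G_t\to\Conc A$, and
\begin{equation}\label{E:eps}
\varepsilon_t\bigl(\Theta(x/t,y/t)\bigr)=\delta_t(x,y),\quad\text{for all }x,y\in G.
\end{equation}

For $x,y\in G$, the congruence $\xi\Theta(x,y)$ is compact. Choose finitely many pairs $(p_l,q_l)$ that generate it, and a finite set $s(x,y)\subseteq\Omega$ such that all the $p_l$ and $q_l$ are terms in $s(x,y)$. The \emph{support} of a subset $H$ of $G$ is $s(H)=\bigcup_{x,y\in H}s(x,y)$. It is finite if $H$ is finite.

For any valuation $t$, the congruence $\delta_t(x,y)$ is generated by the pairs $(\bar t(p_l),\bar t(q_l))$. Hence, for a homomorphism $h\colon A\to B$ in $\cV$ and valuations $t$ in $A$ and $u$ in $B$,
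\begin{equation}\label{E:supp}
u=h\circ t\text{ on }s(x,y)\quad\Longrightarrow\quad\delta_u(x,y)=(\Conc h)\bigl(\delta_t(x,y)\bigr).
\end{equation}
In that case $x/t=y/t$ implies $x/u=y/u$. Taking $h=\id_A$, we see that the truth of $x/t=y/t$ depends only on the restriction of $t$ to $s(x,y)$.

If $t$ and $u$ are surjective, we say that a homomorphism $f\colon G_t\to G_u$ \emph{lifts} $h$ when $\varepsilon_u\circ\Conc f=(\Conc h)\circ\varepsilon_t$. A composite of lifts clearly lifts the composite.

\begin{lemma}\label{L:transfer}
Let $h\colon A\to B$ be a homomorphism in $\cV$, and let $t$ and $u$ be surjective valuations in $A$ and $B$. Let $H$ be a subalgebra of $G$ such that $H/t=G_t$ and $u=h\circ t$ on $s(H)$. Then the rule $x/t\mapsto x/u$, for $x\in H$, defines a homomorphism $f\colon G_t\to G_u$ that lifts $h$.
\end{lemma}

\begin{proof}
By \eqref{E:supp}, the kernel of the surjective homomorphism $H\to G_t$ is contained in the kernel of $H\to G_u$. So $f$ is a well-defined homomorphism. By \eqref{E:eps} and \eqref{E:supp}, both $\varepsilon_u\circ\Conc f$ and $(\Conc h)\circ\varepsilon_t$ send $\Theta(x/t,y/t)$ to $\delta_u(x,y)$, for all $x,y\in H$. These principal congruences generate the $(\vee,0)$-semilattice $\Conc G_t$.
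\end{proof}

\section{Lifting categories of finite pointed algebras}\label{S:Lift}

We now assume that $\cW$ is locally finite and that (F) holds. A valuation in a pointed algebra is \emph{carried by} a subset $Y$ of $\Omega$ if it sends every element of $\Omega-Y$ to the base point. The following lemma provides the three blocks.

\begin{lemma}\label{L:blocks}
Let $\cK$ be a finite set of finite pointed members of $\cV$. There are pairwise disjoint subsets $X_0,X_1,X_2$ of $\Omega$, with union $X$, subalgebras $H_0,H_1,H_2$ of $G$, and, for each $A\in\cK$, a valuation $t_A$ in $A$ carried by $X$, with the following properties.
\begin{enumerate}
\item If $\{i,j,k\}=\{0,1,2\}$, then $s(H_i\cup H_j)\cap X_k=\emptyset$.
\item If a valuation $w$ in $A\in\cK$ is carried by $X$ and agrees with $t_A$ on $X_i$, then $w$ is surjective and $H_i/w=G_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\cK$ and $Y\subseteq\Omega$ of size $\aleph_2$, let $n_A(Y)$ be the largest value of $\card G_t$, where $t$ ranges over the surjective valuations in $A$ carried by $Y$. As $\Conc G_t\cong\Conc A$, this is a well-defined integer by (F). It is isotone in $Y$. Choose $Y$ so that $\sum_{A\in\cK}n_A(Y)$ is least. Then $n_A(Z)=n_A(Y)$ for all $A\in\cK$ and all $Z\subseteq Y$ of size $\aleph_2$.

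Partition $Y$ into sets $X_\alpha$, for $\alpha<\omega_2$, each of size $\aleph_2$. For all $A$ and $\alpha$, choose a surjective valuation $t_{A,\alpha}$ in $A$, carried by $X_\alpha$, with $\card G_{t_{A,\alpha}}=n_A(Y)$. As $G$ is locally finite, it has a finite subalgebra $H_\alpha$ such that $H_\alpha/t_{A,\alpha}=G_{t_{A,\alpha}}$ for all $A\in\cK$.

Apply Lemma~\ref{L:free} to the finite sets
\[
\varphi(\alpha,\beta)=\{\gamma<\omega_2\mid s(H_\alpha\cup H_\beta)\cap X_\gamma\neq\emptyset\}.
\]
After renumbering, the three indices obtained are $0,1,2$, so (1) holds. Let $t_A$ be the valuation carried by $X=X_0\cup X_1\cup X_2$ that agrees with $t_{A,i}$ on $X_i$ for each $i<3$.

Let $w$ be as in (2), and let $\{i,j,k\}=\{0,1,2\}$. Then $w$ agrees with $t_{A,i}$ on $\Omega-(X_j\cup X_k)$. This set contains $X_i\cup X_3$, on which $t_{A,i}$ takes all its values, so $w$ is surjective. By (1) it also contains $s(H_i)$, so $w$ and $t_{A,i}$ identify the same elements of $H_i$. As $w$ is carried by $Y$, we get
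\[
\card(H_i/w)=\card(H_i/t_{A,i})=n_A(Y)\geq\card G_w.
\]
Therefore $H_i/w=G_w$.
\end{proof}

The next lemma turns the three blocks into a functor.

\begin{lemma}\label{L:functor}
Every finite set $\cK$ of finite pointed members of $\cV$ has a lifting in $\cW$.
\end{lemma}

\begin{proof}
We use the objects given by Lemma~\ref{L:blocks} and their properties (1) and (2). All valuations in this proof are carried by $X$; composing with a morphism of $\cK$ preserves this property. By (1), two such valuations that agree on $X_i$ agree on $s(H_i)$, and two that agree on $X_i\cup X_j$ agree on $s(H_i\cup H_j)$.

By (2), each $t_A$ is surjective and $H_i/t_A=G_{t_A}$ for all $i<3$. Put $\Phi(A)=G_{t_A}$ and $\varepsilon_A=\varepsilon_{t_A}$.

Let $h\colon A\to B$ be a morphism of $\cK$ and let $i<j<3$. Take any valuation $w$ in $B$ such that
\begin{equation}\label{E:w}
w=h\circ t_A\text{ on }X_i\qquad\text{and}\qquad w=t_B\text{ on }X_j.
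\end{equation}
By (2), $w$ is surjective and $H_j/w=G_w$. Lemma~\ref{L:transfer} gives homomorphisms
\begin{align*}
\Phi(A)&\to G_w,& x/t_A&\mapsto x/w\quad(x\in H_i),&&\text{which lifts }h,\\
G_w&\to\Phi(B),& y/w&\mapsto y/t_B\quad(y\in H_j),&&\text{which lifts }\id_B.
\end{align*}
Their composite $h^{ij}\colon\Phi(A)\to\Phi(B)$ lifts $h$. It is determined by the rule
\begin{equation}\label{E:rule}
h^{ij}(x/t_A)=y/t_B\quad\text{whenever }x\in H_i,\ y\in H_j,\text{ and }x/w=y/w.
\end{equation}
Any two valuations that satisfy \eqref{E:w} agree on $s(H_i\cup H_j)$, so $h^{ij}$ does not depend on the choice of $w$. For $h=\id_A$ we may choose $w=t_A$, whence
\begin{equation}\label{E:id}
(\id_A)^{ij}=\id_{\Phi(A)}.
\end{equation}

We claim that, for all morphisms $h\colon A\to B$ and $g\colon B\to C$ of $\cK$,
\begin{equation}\label{E:comp}
(g\circ h)^{02}=g^{12}\circ h^{01}.
\end{equation}
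Define valuations $v$ in $B$ and $w$ in $C$ by the following table.
\[
\begin{array}{c|ccc}
 &X_0&X_1&X_2\\ \hline
v&h\circ t_A&t_B&t_B\\
w&g\circ h\circ t_A&g\circ t_B&t_C
\end{array}
\]
In the rule \eqref{E:rule}, we may use $v$ for $h^{01}$, and $w$ for both $g^{12}$ and $(g\circ h)^{02}$. Let $x\in H_0$. By (2), there are $y\in H_1$ with $x/v=y/v$ and $z\in H_2$ with $y/w=z/w$. As $w=g\circ v$ on $X_0\cup X_1$, hence on $s(x,y)$, it follows from \eqref{E:supp} that $x/w=y/w$. So $x/w=z/w$, and
\[
g^{12}\bigl(h^{01}(x/t_A)\bigr)=g^{12}(y/t_B)=z/t_C=(g\circ h)^{02}(x/t_A).
\]
This proves \eqref{E:comp}.

Take first $g$, and then $h$, to be an identity in \eqref{E:comp}. By \eqref{E:id}, we obtain $h^{01}=h^{02}=h^{12}$ for every morphism $h$. Denote this map by $\Phi(h)$. Then \eqref{E:id} and \eqref{E:comp} say that $\Phi$ is a functor. As $\Phi(h)$ lifts $h$, the isomorphisms $\varepsilon_A$ are natural.
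\end{proof}

\begin{corollary}\label{C:all}
Every set $\cK$ of finite pointed members of $\cV$ has a lifting in $\cW$.
\end{corollary}

\begin{proof}
For $A\in\cK$, let $\cL_A$ be a set of representatives for the isomorphism classes of those $B\in\cW$ with $\Conc B\cong\Conc A$. By (F), it is a finite set of finite algebras. For finite $\cK'\subseteq\cK$, consider the liftings of $\cK'$ such that $\Phi(A)\in\cL_A$ for all $A\in\cK'$. They form a finite set, which is nonempty by Lemma~\ref{L:functor}. Under restriction, these sets form an inverse system of nonempty finite sets over a directed poset, so their inverse limit is nonempty. An element of the limit is a lifting of $\cK$, since each condition defining a lifting involves at most three objects.
\end{proof}

\section{Critical points}\label{S:Crit}

The dichotomy follows by taking a colimit.

\begin{theorem}\label{T:main}
Let $\cV$ and $\cW$ be locally finite varieties that satisfy \textup{(F)}. If $\crit(\cV;\cW)>\aleph_2$, then $\Conc\cV\subseteq\Conc\cW$.
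\end{theorem}

\begin{proof}
As $\cV$ is locally finite, the free algebra $F$ on $\aleph_2$ generators has at most $\aleph_2$ elements, and so does $\Conc F$. Hence $\Con F\cong\Con G$ for some $G\in\cW$, and Section~\ref{S:Lift} applies.

Let $A\in\cV$ and pick $a\in A$. Let $\cK$ be the set of finite subalgebras of $A$ that contain $a$, each with base point $a$. This set is directed under inclusion and its union is $A$. By Corollary~\ref{C:all}, it has a lifting $(\Phi,\varepsilon)$ in $\cW$. Take colimits along the inclusion maps and their images under $\Phi$. By (C2) and the naturality of $\varepsilon$,
\[
\Conc A\cong\varinjlim_{C\in\cK}\Conc C\cong\varinjlim_{C\in\cK}\Conc\Phi(C)\cong\Conc\Bigl(\varinjlim_{C\in\cK}\Phi(C)\Bigr).
\]
The algebra on the right belongs to $\cW$.
\end{proof}

This completes the proof of Gillibert's theorem. We record what else the argument gives.

\begin{corollary}\label{C:functor}
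For locally finite varieties $\cV$ and $\cW$ that satisfy \textup{(F)}, the following statements are equivalent.
\begin{enumerate}
\item $\Conc\cV\subseteq\Conc\cW$.
\item $\Conc\Fr_{\cV}(\aleph_2)\in\Conc\cW$.
\item The category of all pointed members of $\cV$ has a lifting in $\cW$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the implication from (2) to (3) needs an argument. Let $\cK$ be a set of representatives of the finite pointed members of $\cV$, and let $(\Phi,\varepsilon)$ be a lifting of $\cK$, given by Corollary~\ref{C:all}. For a pointed $A\in\cV$, the pointed homomorphisms $C\to A$ with $C\in\cK$ are the objects of a small filtered comma category, and $A$ is the colimit of their domains. Let $\Psi(A)$ be the colimit of the corresponding algebras $\Phi(C)$. Composition with a pointed homomorphism $A\to B$ induces a homomorphism $\Psi(A)\to\Psi(B)$, and this makes $\Psi$ a functor. By (C2), the maps $\varepsilon_C$ induce isomorphisms $\Conc\Psi(A)\to\Conc A$, natural in $A$.
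\end{proof}

\begin{remark}
Base points cannot be left out of (3). Let $\cV$ be the variety of sets and $\cW$ the variety of sets with one constant, so that (F) and (1) hold. A functor $\cV\to\cW$ that commutes with $\Conc$ up to natural isomorphism would send a three-element set $A$ to a three-element algebra $B$. The six automorphisms of $A$ act in distinct ways on $\Conc A$, whereas $B$ has only two automorphisms.
\end{remark}

The following observation answers, for the variety $\cW$, a question about local finiteness raised at the end of \cite{G4}.

\begin{remark}\label{R:lf}
Theorem~\ref{T:main} and Corollary~\ref{C:functor} hold without assuming $\cW$ locally finite. That assumption served only to make the finite sets $H_\alpha$ subalgebras, which in turn served only to make the maps given by Lemma~\ref{L:transfer} homomorphisms.

For finite $\cK$, there are finitely many maps between members of $\bigcup_{A\in\cK}\cL_A$. For each one that is not a homomorphism, choose an operation symbol that it fails to preserve. Let $\Sigma$ be the finite set of chosen symbols. In the proof of Lemma~\ref{L:blocks}, take a finite set $T_\alpha\subseteq G$ with $T_\alpha/t_{A,\alpha}=G_{t_{A,\alpha}}$ for all $A\in\cK$. Let $H_\alpha$ consist of $T_\alpha$ and the values of the operations in $\Sigma$ at tuples from $T_\alpha$. The same count gives $T_i/w=G_w$ in Lemma~\ref{L:blocks}(2).

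The two maps displayed after \eqref{E:w} remain well defined, by \eqref{E:supp}. They preserve the operations in $\Sigma$, as one sees by choosing representatives in $T_i$ and $T_j$, respectively. By the choice of $\Sigma$ they are homomorphisms, and the rest of the proof is unchanged.
\end{remark}

\section{Extension to quasivarieties of first-order structures}\label{S:QVar}

Let $A$ belong to a quasivariety $\cV$ of first-order structures. By an \emph{atomic sentence over} a subset $H$ of $A$ we mean an expression $x=y$ or $R(x_1,\dots,x_n)$, where $R$ is a relation symbol and the parameters lie in $H$. The \emph{kernel} of a homomorphism with domain $A$ is the set of atomic sentences over $A$ whose images are true. The \emph{$\cV$-congruences} of $A$ are the kernels of the homomorphisms from $A$ to members of $\cV$. They form an algebraic lattice. Its semilattice $\Concr{\cV}A$ of compact elements is generated by the elements $\Theta(p)$, where $\Theta(p)$ is the least $\cV$-congruence that contains the atomic sentence $p$. The facts recalled in Section~\ref{S:Basic}, including (C1) and (C2), hold for $\cV$-congruences (cf. \cite{Gorb} and \cite[Chapter~4]{GW}). Our proof therefore also yields \cite[Theorem~6.1]{G4}.

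\begin{theorem}
Let $\cV$ and $\cW$ be locally finite quasivarieties whose languages have finitely many relation symbols. Suppose that \textup{(F)} holds with $\Concr{\cV}A$ and $\Concr{\cW}B$ in place of $\Conc A$ and $\Conc B$. If every semilattice $\Concr{\cV}A$ of size at most $\aleph_2$, with $A\in\cV$, is isomorphic to $\Concr{\cW}B$ for some $B\in\cW$, then the same is true with no restriction on size.
\end{theorem}

\begin{proof}
There are at most $\aleph_2$ atomic sentences over the free structure $F$, so $\card\Concr{\cV}F\leq\aleph_2$, and we obtain $G$ and $\xi$ as before.

In Section~\ref{S:Val}, use $\xi\Theta(p)$ to define $\delta_t(p)$ and $s(p)$ for every atomic sentence $p$ over $G$. Let $s(H)$ be the union of the sets $s(p)$ with $p$ over $H$. This set is finite if $H$ is, because $\cW$ has finitely many relation symbols. The image $p/t$ of $p$ holds in $G_t$ if and only if $\delta_t(p)=0$, and \eqref{E:eps} and \eqref{E:supp} hold with $p$ in place of $(x,y)$, for the same reasons. Thus the map $f$ of Lemma~\ref{L:transfer} preserves relations as well as operations. It lifts $h$ because the elements $\Theta(p/t)$, with $p$ over $H$, generate $\Concr{\cW}G_t$.

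A finite structure in either language has finitely many congruences, and $\cW$ is closed under directed colimits. So Section~\ref{S:Lift} and the proof of Theorem~\ref{T:main} apply as written, with substructures in place of subalgebras.
\end{proof}

\end{document}
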